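\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\e}{\varepsilon}
\newcommand{\gq}{g_{\mathsf{QCP}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\avR}{\langle|\Delta|^2\rangle}

\begin{document}
\title{Exact Floquet topology of quenched $p$-wave superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional $p_x+ip_y$ superfluid quenched to stronger pairing can
settle into persistent oscillations. On numerical evidence, this whole regime
has been conjectured to be Floquet topological. We determine its topology
analytically. The conjecture holds outside one explicit window of couplings
next to the BCS-BEC transition, and on the weak coupling side of that window
the state is an anomalous Floquet phase. It fails inside the window, which is
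open at any finite cutoff if the initial pairing is weak. Although the bulk
has no quasienergy gap, we prove that a nonzero invariant forces a Majorana
bound state or total Andreev reflection at a hard wall.
\end{abstract}

\maketitle

Periodic motion can give a quantum system topological properties that no
static Hamiltonian has. A fermionic superfluid can supply such motion by
itself. After a sudden increase of the attraction its order parameter may
oscillate indefinitely, and so drive its own quasiparticles.

The natural setting is the two-dimensional $p_x+ip_y$ superfluid, whose
ground state is topological on the BCS side of a quantum critical point and
trivial on the BEC side \cite{RG}. Foster, Gurarie, Dzero, and Yuzbashyan
\cite{FGDY,Long} found that after a quench the amplitude $|\Delta(t)|$ decays
(Region {\bf I}), saturates (Region {\bf II}), or keeps oscillating (Region
{\bf III}). They placed the oscillating order parameter on a lattice and
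observed crossing edge states for every quench that they sampled. They
conjectured that all of Region {\bf III} is topological \cite{FGDY}.

Liao and Foster \cite{LF} later constructed the bulk Floquet states, finding
a single avoided crossing and a population inversion. Zabalo and Yuzbashyan
\cite{ZY} showed that a stable Region {\bf III} requires an interaction that
favors one chirality. They also found, dropping terms that vanish at infinite
cutoff, that for weak initial pairing this region ends at the critical point.
Chiral interactions have been proposed for ion crystals \cite{Shankar} and
optical cavities \cite{Chu}. In the cavity model, which has a different
density of states, Chu \emph{et al.} reported a second oscillating phase,
{\bf III}$^*$.

The conjecture faces a basic difficulty. In the continuum the Floquet bands
cross the quasienergies $0$ and $\pi/T$ infinitely often without opening a
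gap, where $T$ is the period. The usual winding numbers \cite{Rudner} are
then undefined. A lattice can open these gaps, but the resulting Majorana
parities change with the hopping amplitude at a fixed quench (see the
Supplemental Material).

In this Letter we settle the conjecture for the continuum model. We define
invariants that need no quasienergy gap, compute them throughout Region
{\bf III}, and prove what they imply at a boundary. The region turns out to
consist of three phases. Two are topological, and the third is trivial. All
proofs are in the Supplemental Material.

We use the chiral model of Ref.~\cite{Long}, with $\hbar=m=1$. Anderson
pseudospins of length $1/2$, labeled by $\e=p^2\in(0,2\Lambda)$, obey
\begin{gather}
i\dot s^-=\e s^--2\sqrt\e\,\Delta s^z,\quad
i\dot s^z=\sqrt\e\,(\Delta s^+-\Delta^*s^-),\nonumber\\
\Delta=-\frac{g}{2\pi}\int_0^{2\Lambda}\!\sqrt\e\,s^-\,d\e .
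\label{eom}
\end{gather}
The density $n$ fixes $\int s^zd\e=2E_F-\Lambda$, where $E_F=2\pi n$. We take
$\Lambda>2E_F$ and keep $\Lambda$ fixed through the quench. The critical
coupling is given by $\pi/\gq=\Lambda-2E_F$. We label a quench by the initial
amplitude $\Delta_i$ and by
\begin{equation}
\delta=\pi/g_f-\pi/\gq ,
\end{equation}
which is positive when the final coupling $g_f$ is on the BCS side.

The Lax vector
\begin{equation}
L^z=\frac{\pi}{g_f}+\int\frac{\e s^z\,d\e}{\e-u},\qquad
L^\pm=\int\frac{\sqrt\e\,s^\pm d\e}{\e-u}
\label{lax}
\end{equation}
has the conserved norm $L_2(u)=(L^z)^2+uL^+L^-$. In Region {\bf III}, $L_2$
has four isolated roots $u_j=-\kappa_j^2$, with
$\mathrm{Re}\,\kappa_j>0$. We rely on the reduction that underlies the phase
diagram \cite{YTA,Long}: at late times $\Delta(t)$ follows a two-spin
solution with these roots. It has the form
$\Delta_\infty(t)e^{-2i\mu_\infty t}$, where $\Delta_\infty$ has the period
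$T$ of $|\Delta|$.

In the rotating frame the Bogoliubov-de Gennes (BdG) Hamiltonian is
\begin{equation}
\mathcal H=\begin{pmatrix}\xi&\Delta_\infty pe^{i\phi}\\
\Delta_\infty^*pe^{-i\phi}&-\xi\end{pmatrix},\qquad
\xi=\frac{p^2}2-\mu_\infty ,
\label{bdg}
\end{equation}
with $\phi$ the polar angle of $\bm p$. As in Ref.~\cite{FGDY}, we use it at
all momenta. Let $U(t)$ be its propagator. The Lax vector of the two-spin
solution never vanishes at real $\bm p$, and its direction
$\bm{\hat n}(\bm p,t)$ is periodic and is transported by $U$. It therefore
distinguishes the two Floquet bands even where they cross. We can write
\begin{equation}
U(T)=e^{-iH_FT},\qquad H_F=E(p)\,\bm{\hat n}(\bm p,0)\cdot\bm\sigma .
\end{equation}
There is a unique continuous choice of $E$ with $E-\xi\to\avR$ at large $p$,
where the brackets denote a time average.

The first invariant is the Chern number $C$ of $\bm{\hat n}$. When $C=0$, the
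second is the winding number \cite{Rudner} of the periodic part of the
evolution,
\begin{equation}
\nu=\frac1{24\pi^2}\int\tr(P^{-1}dP)^3,\qquad P=U(t)e^{iH_Ft}.
\label{nu}
\end{equation}
The integral covers the momentum plane and one period. We choose orientations
so that $C,\nu\ge0$.

Both invariants are controlled by one function of the initial state,
\begin{equation}
\Phi(\kappa)=\kappa^2\!\int\!\frac{s^z\,d\e}{\e+\kappa^2}
-\kappa\left|\int\!\frac{\sqrt\e\,s^-d\e}{\e+\kappa^2}\right| ,
\label{Phi}
\end{equation}
through the number $\delta_*=\sup_{\kappa>0}\Phi(\kappa)\ge0$.

\medskip\noindent{\bf Theorem 1.} \emph{A quench in Region {\bf III}
produces}
\begin{center}
\begin{tabular}{lll}
an anomalous phase, & $C=0,\ \nu=1$, & if $\delta>\delta_*$;\\
a trivial phase, & $C=0,\ \nu=0$, & if $0<\delta<\delta_*$;\\
a Chern phase, & $C=1$, & if $\delta<0$.
\end{tabular}
\end{center}
\emph{In the first two cases $E(0)=-\mu_\infty+2\pi\nu/T$.}
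\medskip

Thus in the anomalous phase the band that is free-particle-like at large
momentum ends exactly one drive quantum above the bottom of the free band.
This is the quantized form of the avoided crossing of Ref.~\cite{LF}.

The invariant $\nu$ is also visible in the size of the oscillations. In the
anomalous phase $\max|\Delta|=\frac12\sum_j\kappa_j$. In the trivial phase
the $\kappa_j$ are real, and in decreasing order they give
$\max|\Delta|=\frac12(\kappa_1-\kappa_2+\kappa_3-\kappa_4)$. The proof uses
neither the ground state form of the initial pseudospins nor the flat density
of states, provided $\delta$ is read as $L^z(0)$. It applies to any
preparation of such a model that ends in two-spin oscillations.

The next result bounds the trivial window and shows that all three cases
occur. For a Fermi sea, Eq.~(\ref{Phi}) becomes
\begin{equation}
\Phi_0=\frac y2\ln\frac{(y+2E_F)^2}{y\,(y+2\Lambda)},\qquad y=\kappa^2 .
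\label{Phi0}
\end{equation}
Let $\delta_0$ be its maximum.

\medskip\noindent{\bf Theorem 2.} \emph{For every initial state,
\begin{equation}
\delta_*\le\delta_0\le\frac{E_F^2}{e\,(\Lambda-2E_F)} .
\label{bound}
\end{equation}
For initial ground states, $\delta_*\to\delta_0>0$ as $\Delta_i\to0$. A
quench with any fixed positive $\delta\ne\delta_0$ lies in Region {\bf III}
once $\Delta_i$ is small enough. For each small $\Delta_i$, so do quenches
with sufficiently small negative $\delta$.}
\medskip

The trivial phase has a simple origin. The equation $\Phi_0=\delta$
determines the pair modes of the Fermi sea \cite{ZY}. For $\delta>\delta_0$
its two solutions are complex, which is the Cooper instability. For
$0<\delta<\delta_0$ they are real. A small initial $\Delta$ then does not
grow, and $|\Delta|$ oscillates only because two undamped modes beat. The
window has width of order $1/\Lambda$, which is the order neglected in
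Refs.~\cite{FGDY,ZY}. To that accuracy the conjecture is true.

We turn to the boundary. Place a hard wall at $x=0$ and consider normal
incidence, $p_y=0$, where a chiral Majorana branch would cross quasienergy
$0$ or $\pi/T$. As in Ref.~\cite{FGDY}, the order parameter is uniform up to
the wall. We look for BdG solutions on $x>0$ with
\begin{equation}
\Psi(0,t)=0,\qquad\Psi(x,t+T)=\eta\Psi(x,t),\quad\eta=\pm1 .
\label{wall}
\end{equation}
We exclude thresholds, assuming that $e^{iET}\ne\pm1$ at the stationary
points of $E(p)$, including $p=0$.

Call a nonzero solution of Eq.~(\ref{wall}) a \emph{Majorana channel} if it
contains only decaying waves and propagating waves $e^{ikx}$ with $k<0$. If
nothing propagates, it is a bound state, which particle-hole symmetry allows
us to choose self-conjugate. Otherwise the incoming waves are all
particle-like (velocity parallel to momentum) and the outgoing waves are all
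hole-like. This is total Andreev reflection, the form in which a Majorana
mode survives coupling to a continuum \cite{Beri,Wimmer}.

\medskip\noindent{\bf Theorem 3.} \emph{The anomalous phase has a Majorana
channel at both quasienergies $0$ and $\pi/T$. The Chern phase has one at no
fewer than one of them. For each $\delta\in(0,\delta_0)$ outside a discrete
set, and all sufficiently small $\Delta_i$, Eq.~(\ref{wall}) admits no
Majorana channel and no normalizable solution.}
\medskip

The conjecture therefore fails at the edge as well as in the bulk.

We close with the relevant scales. For the cutoff $\Lambda=50E_F$ of
Ref.~\cite{FGDY}, Eq.~(\ref{bound}) confines the trivial phase to
$0<\gq/g_f-1<1.6\times10^{-4}$. The quench ``A'' proposed there for cold
atoms lies far outside this range and is anomalous. Pseudospin simulators
\cite{Shankar,Chu} need not be dilute. As $E_F$ approaches $\Lambda/2$, the
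value of $\Phi_0$ at $y=\Lambda/2$ approaches
$\frac14\Lambda\ln\frac95\approx0.147\Lambda$, so the trivial window is
wide. We have not evaluated Eq.~(\ref{Phi}) for the cavity model, and do not
know whether its phase {\bf III}$^*$ is one of ours.

Theorem 3 does not decide between a bound state and total Andreev reflection.
We expect the latter in general, since propagating states exist at the same
quasienergy. The width of the resulting resonance and its dispersion along
the wall remain to be computed.

\bigskip
\centerline{\bf SUPPLEMENTAL MATERIAL}

\section{Two-spin dynamics}

Equations (\ref{eom}) and (\ref{lax}) give $L^z(0)=\delta$ and
\begin{equation}
i\dot L^-=uL^--2\Delta L^z,\quad
i\dot L^z=u(\Delta L^+-\Delta^*L^-).
\label{laxeq}
\end{equation}
A two-spin solution is a polynomial solution $(L^z,L^-,L^+)=(A,B,\bar B)$ of
these equations, with
\[
A=u^2+a_1u+a_0,\qquad B=2\Delta u+b .
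\]
Here $a_0,a_1$ are real, and the bar conjugates coefficients. Both $a_0$ and
$Q=A^2+uB\bar B$ are conserved.

The reduction \cite{YTA,Long} that we take as input states the following. If
$L_2$ has four roots $u_j$ off the cut $[0,2\Lambda]$, then every limit of
late time translates of $\Delta(t)$ belongs to a two-spin solution with
$Q=\prod_j(u-u_j)$. Region {\bf III} is the case in which $|\Delta|$ is then
periodic and nonconstant.

Put $R=|\Delta|^2$ and $w=\Delta^*b$. Equation (\ref{laxeq}) reads
\begin{equation}
2i\dot\Delta=b-2a_1\Delta,\quad i\dot b=-2a_0\Delta,\quad
\dot a_1=-2\dot R,
\label{two}
\end{equation}
so that $\dot R=\mathrm{Im}\,w$. The conserved coefficients of $Q$ include
\begin{equation}
2a_1+4R,\quad a_1^2+2a_0+4\,\mathrm{Re}\,w,\quad 2a_0a_1+|b|^2 .
\label{coef}
\end{equation}
Hence $\dot R^2=R|b|^2-(\mathrm{Re}\,w)^2$ is a quartic in $R$ with leading
term $-R^4$. A period contains exactly two turning points, at different
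values of $R$. After a period $(\Delta,b)$ returns up to a phase, which is
$e^{-2i\mu_\infty T}$.

A common real zero of $A$ and $B$ persists in time and makes $R$ constant. It
is thus excluded in Region {\bf III}, and $Q>0$ for $u\ge0$. Conversely, if
$R$ is constant then either $B=0$ or $B$ has a fixed real zero, which $A$
shares by Eq.~(\ref{laxeq}). Either way $Q$ has a multiple root. A
nonperiodic orbit of $R$ would approach such a solution. So four distinct
roots always place a quench in Region {\bf III}.

The matrix
\[
\sqrt Q\,\bm{\hat n}\cdot\bm\sigma=
\begin{pmatrix}A&pe^{i\phi}B\\pe^{-i\phi}\bar B&-A\end{pmatrix},
\qquad u=p^2,
\]
evolves by conjugation with $U$. There is therefore a BdG solution
proportional to its eigenvector $(\sqrt Q+A,\,pe^{-i\phi}\bar B)$; this is a
Floquet state of Ref.~\cite{LF}. Its upper component obeys
\begin{equation}
i\dot\psi_1=(\xi+Z)\psi_1,\quad
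Z=\frac{u\Delta\bar B}{\sqrt Q+A}=\frac{\Delta(\sqrt Q-A)}B .
\label{floq}
\end{equation}
Thus $E=\xi+\langle Z\rangle$ modulo $2\pi/T$, wherever $\sqrt Q+A$ does not
vanish during the period. The function $Z$ is analytic at $u=\infty$, where
it equals $R$. Our branch of $E$ equals $\xi+\langle Z\rangle$ there.

\medskip\noindent{\bf Lemma.} \emph{In Region {\bf III} with $\delta\ne0$,
$\sgn a_0=\sgn\delta$. At $u=-\kappa^2<0$, and at any time,
\begin{equation}
A+\kappa|B|\le0\quad\Longleftrightarrow\quad\delta\le\Phi(\kappa).
\label{cone}
\end{equation}}

\noindent\emph{Proof.} Off the cut, $L$ and $\dot L$ are locally bounded,
uniformly in time. Along a subsequence the time translates of $L$ converge to
a solution $L_\infty$ of Eq.~(\ref{laxeq}) with the two-spin $\Delta$. It is
analytic in $u$ and bounded for all real $t$. At large $\mathrm{Im}\,u$, $E$
is not real, and the two solutions independent of $(A,B,\bar B)$ behave as
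$e^{\pm2iEt}$. Hence $L_\infty=z(u)(A,B,\bar B)$ there, and everywhere by
continuation. Since $z^2=L_2/Q$, $z$ has no zeros or poles. It is real for
$u<0$ and behaves as $\pi/(g_fu^2)$ at infinity, so $z>0$ on the negative
axis. As $u\to0^-$, $L^z\to\delta$ uniformly in time, and $a_0^2=Q(0)\ne0$.
This proves the first claim.

At $u=-\kappa^2$ the linear flow (\ref{laxeq}) preserves the Lorentz norm
$(L^z)^2-\kappa^2|L^-|^2$, and hence each closed light cone. Initially
$L^z+\kappa|L^-|=\delta-\Phi(\kappa)$. If this is nonpositive, $L$ and its
limit lie in the backward cone. Otherwise $L$ is spacelike or lies in the
forward cone, and so does its limit. The limit cannot be the apex, because
$A$ and $B$ have no common real zero. \hfill$\square$

\section{Winding numbers}

We prove Theorem 1. Rotational symmetry gives
$C=\frac12[\hat n_z(\infty)-\hat n_z(0)]=\frac12(1-\sgn a_0)$. The Lemma then
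fixes $C$. From now on let $\delta>0$.

Let $N_S$ count the points $(u,t)=(v,t_0)$, with $v>0$ and $t_0$ in one
period, at which $\bm{\hat n}$ is at the south pole. There $B=0$ and $A<0$.
Near such a point Eq.~(\ref{laxeq}) gives
$B\simeq2\Delta[u-v+iA(t-t_0)]$, and so
\[
Z=\frac{|A|}{u-v-i|A|(t-t_0)}+O(1).
\]
Consequently $\langle Z\rangle$ jumps by $+2\pi/T$ as $u$ increases through
$v$. Since $E$ is continuous and $Z=0$ at $u=0$,
\[
E(0)=-\mu_\infty+2\pi N_S/T .
\]

The first row of $P\in SU(2)$ has the form $(\alpha,\alpha'e^{i\phi})$, with
$\alpha,\alpha'$ independent of $\phi$. The volume element of $SU(2)$ pulls
back to $d^2\alpha\,d\phi$, and the total volume is $2\pi^2$. So $\nu$ is
$1/\pi$ times the signed area swept by $\alpha(p,t)$. At $p=0$,
$\alpha=e^{2\pi iN_St/T}$. At $p=\infty$, Eq.~(\ref{floq}) gives
$\alpha=\exp[-i\int_0^t(R-\langle R\rangle)dt']$, which does not wind. By
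Stokes' theorem, $\nu=N_S$.

It remains to find $N_S$. The zero of $B$ is real only if $w$ is real, that
is, at a turning point. There a global phase makes $\Delta$ and $b$ real, and
\[
q(\kappa)=A(-\kappa^2)+\kappa B(-\kappa^2)
\]
is a real monic quartic with $q(\kappa)q(-\kappa)=Q(-\kappa^2)$. Therefore
\begin{equation}
q=\prod_j(\kappa-\tau_j\kappa_j),\quad
2\Delta=\sum_j\tau_j\kappa_j,\quad\tau_j=\pm1 .
\label{turn}
\end{equation}
(Turning points of this form are known for the derivative nonlinear
Schr\"odinger equation \cite{Kam,CPU}.) As $a_0>0$, either all signs agree or
two are of each kind. Call these turning points \emph{pure} and \emph{mixed}.

The curve $q(ip)=A+ipB$, $p\ge0$, starts on the positive real axis and ends
in the positive real direction. Its argument changes by
$-\frac\pi2\sum_j\tau_j$. It crosses the real axis at most once for $p>0$,
since $B$ is linear in $u$. So it crosses the negative axis exactly when the
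turning point is pure. Hence $\nu$ is the number of pure turning points. All
pure points have $|\Delta|=\frac12\sum_j\kappa_j$, so $\nu\le1$.

For $\kappa>0$ we have $A+\kappa|B|=\max q(\pm\kappa)$. At a pure point this
is positive, because one of $q(\pm\kappa)$ equals
$\prod_j(\kappa+\kappa_j)$. At a mixed point
$q=q_1(\kappa)q_2(-\kappa)$, where the real quadratics $q_1,q_2$ divide the
four $\kappa_j$ between them. Then $A+\kappa|B|\le0$ precisely when both
$q_1(\kappa)\le0$ and $q_2(\kappa)\le0$.

If $\delta<\delta_*$, Eq.~(\ref{cone}) forbids pure points, and $\nu=0$.
Moreover $q_1$ and $q_2$ have real roots that bound overlapping intervals.
The turning values are then
$\frac12|\kappa_1-\kappa_2\pm(\kappa_3-\kappa_4)|$.

If $\delta>\delta_*$, Eq.~(\ref{cone}) leaves at most one choice of the pair
$\{q_1,q_2\}$. Complex conjugate roots must stay together, and four real
roots must split into the two largest and the two smallest. So only one value
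of $|\Delta|$ can be mixed. The other turning point is pure, and $\nu=1$.
\hfill$\square$

\section{Weak initial pairing}

We prove Theorem 2. The weight $1/(\e+\kappa^2)$ decreases with $\e$. At
fixed density the first term of Eq.~(\ref{Phi}) is therefore largest for the
Fermi sea, and $\Phi\le\Phi_0$. The function $\Phi_0$ is positive exactly for
$0<y<y_0=2E_F^2/(\Lambda-2E_F)$. There $\ln x\le x/e$ gives
\[
\Phi_0\le\frac{(y+2E_F)^2}{2e\,(y+2\Lambda)}\le\frac{y_0}{2e},
\]
which is Eq.~(\ref{bound}).

The ground state has $s^z=(\mu_i-\e/2)/2E_i$ and
$s^-=-\sqrt\e\,\Delta_i/2E_i$, with $E_i^2=(\e/2-\mu_i)^2+\e\Delta_i^2$. It
tends to the Fermi sea as $\Delta_i\to0$. So $\Phi\to\Phi_0$ pointwise, and
$\delta_*\to\delta_0$.

To count roots, write $u=-\kappa^2$ with $\mathrm{Re}\,\kappa>0$. Then
$L_2=D_+D_-$, where
\[
D_\pm=L^z\pm\kappa\Delta_iF,\qquad F=\int\frac{\e\,d\e}{2E_i(\e-u)} .
\]
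The function $F$ has no zeros off the cut, so $D_+$ and $D_-$ share none. As
$\Delta_i\to0$, both tend to $D_0=\delta-\Phi_0$. The convergence is uniform
up to the cut outside small disks around $u=2E_F$ and $u=2\Lambda$, because
the densities converge in $L^1$, and smoothly away from $2E_F$.

Neither disk contains a zero. Near $2\Lambda$, $L^z$ is logarithmically
large, while the logarithm in $\Delta_iF$ has a coefficient $O(\Delta_i)$.
Near $2E_F$, write $2E_i=\ell\sqrt{1+\zeta^2}$ with $\zeta=(\e-\e_0)/\ell$,
$\e_0=2\mu_i-2\Delta_i^2$, and $\ell=2\Delta_i(2\mu_i-\Delta_i^2)^{1/2}$.
Compare $s^z$ with a ramp that falls linearly from $\frac12$ to $-\frac12$
across $|\zeta|<1$. Both the difference and $\sqrt\e\,s^-$ are uniformly
Lipschitz in $\zeta$ and $O(1/|\zeta|)$, so their Cauchy integrals are
uniformly bounded. Hence $\Delta_iF=O(1)$, while the ramp gives the large
term in $L^z=u\ln(|u-\e_0|+\ell)+O(1)$.

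Let $\delta>0$. On the upper side of the cut, $\mathrm{Im}\,D_0=\pi\e s^z$.
As $\e$ increases, $D_0$ starts at $\delta$, reaches $-\infty$ at $2E_F$
through the upper half plane, and reaches $+\infty$ at $2\Lambda$ through the
lower one. Each side of the cut contributes $2\pi$ to its argument, and
$D_0(\infty)=\pi/g_f\ne0$. So $D_0$ has exactly two zeros. They are
$y_1>y_2>0$ if $\delta<\delta_0$, and a nonreal conjugate pair if
$\delta>\delta_0$. By Rouch\'e's theorem, for small $\Delta_i$ each of
$D_\pm$ has one simple zero near each of them, and no others. This gives four
distinct roots.

Now let $\delta=0$. The only zeros of $D_0$ are $y_0$ and the origin. In a
small fixed half disk around $\kappa=0$,
\[
D_\pm/\kappa=\pm\gamma(1+\rho_1)-\kappa\ln(\sqrt{y_0}/\kappa)(1+\rho_2),
\]
where $\gamma=\Delta_iF(0)\to0^+$ and $\rho_{1,2}$ are uniformly small. On
the imaginary diameter the two terms are nearly perpendicular, and on the arc
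the second dominates. The right side can thus be deformed into
$\pm\gamma-\kappa$ without vanishing on the boundary. It follows that $D_+$
has one zero inside and $D_-$ has none.

Finally fix $\Delta_i$ and make $\delta$ slightly negative. Near the origin
$D_\pm=\delta\pm\gamma\kappa+o(\kappa)$, so $D_+$ gains one zero, at
$\kappa\simeq|\delta|/\gamma$. With the two zeros near $y_0$, there are again
four distinct roots. \hfill$\square$

\section{Hard wall boundary}

We prove Theorem 3. The method combines a Pfaffian index, in the spirit of
Ref.~\cite{Kitaev}, with a contour that avoids the real momenta, as used for
other gapless chains \cite{VJP,Cardoso}.

\emph{Setup.} On spinors with $h(t+T)=\eta h(t)$, let
\[
K(k)=K_0+kV,\qquad K_0=\xi\sigma_z-i\partial_t ,
\]
where $\xi=k^2/2-\mu_\infty$ and $V$ is off-diagonal, with entries
$\Delta_\infty$ and $\Delta_\infty^*$. The allowed wave numbers are the poles
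of $K^{-1}$. They solve $\cos ET=\eta$.

At large $|k|$, the solution (\ref{floq}) and its particle-hole partner
conjugate $K$ to $E\sigma_z-i\partial_t$. The conjugating matrix is periodic.
It is uniformly bounded, as are its inverse and its time derivatives. So the
large poles are simple and have real $k^2$, and $K^{-1}$ is bounded on a
sequence of large closed contours that pass between them. For smooth $h$,
iterating the resolvent identity about $k^2\sigma_z/2$ gives
\begin{equation}
K^{-1}h=2\sigma_zh/k^2+O(k^{-3})
\label{large}
\end{equation}
on these contours, together with all time derivatives.

Choose $\theta>0$ so small that the sectors $0<|\arg k|\le\theta$ contain no
pole and no zero of $Q(k^2)$. Let $\Gamma=e^{i\theta}\mathbb R$. The poles
above $\Gamma$ are exactly the wave numbers permitted in a Majorana channel.
A solution of Eq.~(\ref{wall}) has the Laplace transform
\begin{equation}
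f(k)=K^{-1}h,\qquad h=-\tfrac12\sigma_z\partial_xΨ(0,t).
\end{equation}
We therefore seek $h\ne0$ for which $f$ has no pole below $\Gamma$.

\emph{Finitely many harmonics.} Let $K_N$ be the compression of $K$ to
frequencies $|\omega|\le N$. In a basis of sines and cosines,
$\sigma_xK_N=m_2k^2+m_1k+m_0$ is a matrix of even size $d$. Here $m_1$ is
symmetric, while $m_0$ and $m_2$ are antisymmetric, invertible, and
independent of $V$. Write the truncated BdG equation as $Y'=MY$, with
$Y=(\Psi,\partial_x\Psi)$, and set
\[
\beta=\begin{pmatrix}im_1&m_2\\-m_2&0\end{pmatrix},\quad\text{so that}\quad
\beta M=\begin{pmatrix}m_0&0\\0&-m_2\end{pmatrix}.
\]
Since $\beta$ is symmetric and $\beta M$ is antisymmetric, generalized
eigenspaces of $M$ are $\beta$-orthogonal unless their wave numbers sum to
zero.

Suppose that no wave number lies on $\Gamma$; we will see that this holds for
large $N$. The wave numbers $k_1,\dots,k_d$ above $\Gamma$ then span a
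maximal isotropic subspace $\mathcal V$. The subspace
$\mathcal D=\{\Psi=0\}$ is another. Put
$\mathcal N=\dim(\mathcal V\cap\mathcal D)$.

For each subspace choose a matrix $O$ whose first $d$ columns span it, with
$O^T\beta O=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The
block forms of $O_{\mathcal V}^T\beta MO_{\mathcal V}$ and of
$O_{\mathcal D}$ give
\[
\det O_{\mathcal V}\,\Pf(\beta M)=\pm\prod_jk_j,\qquad
\det O_{\mathcal D}=\frac{\pm1}{\det m_2},
\]
with signs that depend only on $d$. An orthogonal map taking $\mathcal D$ to
$\mathcal V$ has determinant $(-1)^{d-\mathcal N}$ \cite{Chevalley}. Hence
$(-1)^{\mathcal N}\prod_jk_j$ is independent of $V$. At $V=0$ the components
decouple and $\mathcal N=0$.

Continued inward along $\arg k=\theta$, the branch
$(k^2-k_j^2)^{1/2}\sim k$ reaches $-ik_j$ at the origin. We conclude that
\begin{equation}
(-1)^{\mathcal N}=r_N(0),\qquad r_N^2=\det K_N/\det K_{0,N},
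\label{parity}
\end{equation}
where $r_N$ is continuous on this ray and tends to $1$ at infinity.

\emph{The parity.} Let $G_\pm=(\pm\xi-i\partial_t)^{-1}$ and
$X=k^2G_+\Delta_\infty G_-\Delta_\infty^*$. Then $r_N^2=\det(1-X_N)$, where
$X_N$ has each factor truncated. On $\Gamma$,
\begin{equation}
|\omega\pm\xi|\ge c\,(1+|k|^2+|\omega|),
\label{ell}
\end{equation}
because $p=0$ is not a threshold. So $G_\pm$ are Hilbert-Schmidt, and
$X_N\to X$ in trace norm, locally uniformly on $\Gamma$. Also
$\|X_N\|=O(k^{-2})$ uniformly in $N$, so that
$r_N=\exp\frac12\tr\ln(1-X_N)$ beyond a fixed radius.

The limiting determinant is given by Hill's formula,
\[
\det(1-X)=\frac{\det[1-\eta U(T)]}{\det[1-\eta e^{-i\xi T\sigma_z}]}
=\frac{1-\eta\cos ET}{1-\eta\cos\xi T}.
\]
To check the first equality, multiply $V$ by a parameter. Both sides start at
$1$. Both have the logarithmic derivative
$k\int_0^T\tr[i\eta U_t(1-\eta U_t)^{-1}V]\,dt$, where $U_t$ propagates from
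$t$ to $t+T$. The formula shows that $K_N$ is invertible on $\Gamma$ for
large $N$, and that $r_N$ converges to a continuous square root $r$.

At large $k$ on the ray,
\[
\tr X\simeq k^2\avR\frac T{2\pi}\int\frac{d\omega}{\omega^2-\xi^2}
\to iT\avR .
\]
Higher powers drop out, since $\|X\|\to0$ and its trace norm stays bounded.
So $r\to e^{-iT\avR/2}$. Our choice of the branch of $E$ then fixes the sign:
\[
r=\frac{\sin(ET/2)}{\sin(\xi T/2)}\ \ (\eta=1),\quad
r=\frac{\cos(ET/2)}{\cos(\xi T/2)}\ \ (\eta=-1).
\]

If $C=0$, Theorem 1 gives $r(0)=(-1)^\nu$ for both $\eta$. If $C=1$, then
$\hat n_z(0)=-1$ and $E(0)=\mu_\infty+2\pi l/T$ for an integer $l$. In this
case $r(0)=-\eta(-1)^l$, which equals $-1$ for exactly one $\eta$.

\emph{Removing the truncation.} Suppose that $r(0)=-1$. For large $N$,
$\mathcal N$ is odd. There is then an $h_N$ of unit $L^2$ norm such that
$K_N^{-1}h_N$ has no pole below $\Gamma$. Closing the contour gives
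$\int_\Gamma K_N^{-1}h_N\,dk=0$, that is,
\begin{equation}
\int_\Gamma K_0^{-1}h_N\,dk=\int_\Gamma kK_0^{-1}V_NK_N^{-1}h_N\,dk .
\label{S}
\end{equation}
The left side multiplies each harmonic by a number of modulus
$\pi\sqrt2\,|\omega\pm\mu_\infty|^{-1/2}$.

Let $\|\cdot\|_s$ denote the Sobolev norm in time. By Eq.~(\ref{ell}),
$K_0^{-1}$ gains $3/4$ of a derivative with norm $O(|k|^{-1/2})$. Also
$\|K_N^{-1}\|\le c/(1+|k|^2)$, uniformly for large $N$. This follows from the
Neumann series at large $k$, and elsewhere from the norm convergence of the
truncations of the compact operator $K_0^{-1}V$. The right side of
Eq.~(\ref{S}) thus converges in $\|\cdot\|_{3/4}$, and
\begin{equation}
\|h_N\|_{1/4}\le c\,\max|\Delta|\;\|h_N\|_0 .
\label{apriori}
\end{equation}

By compactness, a subsequence converges in $L^2$ to some $h\ne0$. The
resolvents converge on small circles around each pole, so $f=K^{-1}h$ has no
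pole below $\Gamma$. The limit obeys Eq.~(\ref{S}) without truncation. As $V$
is smooth, the same estimate gives $\|h\|_{s+1/4}\le c_s\|h\|_s$ for every
real $s$. Hence $h$ is smooth.

Define $\Psi=i\sum\mathrm{Res}\,[e^{ikx}f(k)]$. Each term solves the BdG
equation. The residues at large $k$ are Fourier coefficients of uniformly
smooth functions at $|\omega|\sim|k|^2/2$, so the sum converges with all its
derivatives. Equation (\ref{large}) gives $\Psi(0,t)=0$ and
$\partial_x\Psi(0,t)=-2\sigma_zh\ne0$. The real poles are simple, because
thresholds are excluded. So $\Psi$ is a Majorana channel.

\emph{The trivial phase.} Fix $0<\delta<\delta_0$ and let $\Delta_i\to0$.
Then $Q\to(u+y_1)^2(u+y_2)^2$, and the turning values show that
$\max|\Delta|\to0$. By Eq.~(\ref{coef}), $A\to(u+y_1)(u+y_2)$ and $B\to0$.

The quartic for $\dot R^2$ tends to $R^2[4y_1y_2-(y_1+y_2-R)^2]$, so
$T\to2\pi/(y_1-y_2)$. Equation (\ref{two}) becomes linear, with solutions
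$e^{iy_{1,2}t}$, so $e^{-2i\mu_\infty T}\to e^{2\pi iy_1/(y_1-y_2)}$. We
exclude the values of $\delta$ at which this limit is $1$. They form a
discrete set, since $y_2/y_1$ increases strictly with $\delta$.

Next, $Z\to0$ uniformly for $\mathrm{Re}\,u>-y_2/2$. Hence $dE/du\to\frac12$
uniformly for $\mathrm{Re}\,u\ge0$, and there $E$ is real only for real $u$.
We may therefore fix $\theta=\pi/8$. The constants in Eqs.~(\ref{ell}) and
(\ref{apriori}) are then independent of $\Delta_i$.

A Majorana channel has a transform $f$ without poles below $\Gamma$. So does
a normalizable solution, since $f$ is then analytic in the lower half plane
and square integrable on the real axis. Here $h$ need only be a distribution.
By the transpose of Eq.~(\ref{large}), each harmonic of $f$ is $O(k^{-2})$ on
the large contours. Closing $\Gamma$ shows that $h$ obeys Eq.~(\ref{S})
without truncation. It is thus smooth and satisfies Eq.~(\ref{apriori}). Once
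$c\max|\Delta|<1$, this forces $h=0$ and $\Psi=0$. \hfill$\square$

\section{Dependence on the lattice}

On the lattice of Ref.~\cite{FGDY}, with hopping $J$, set $p_y=0$. The
pairing vanishes at $p_x=0$ and $p_x=\pi$, where the band energies are
$\xi_0=-\mu_\infty$ and $\xi_\pi=4J-\mu_\infty$. When the quasienergy gaps
are open, the Floquet Pfaffian invariants \cite{Jiang} give the parities of
the numbers of Majorana modes at $0$ and $\pi/T$ as
\[
\sgn\Big[\sin\frac{\xi_0T}2\sin\frac{\xi_\pi T}2\Big],\qquad
\sgn\Big[\cos\frac{\xi_0T}2\cos\frac{\xi_\pi T}2\Big].
\]
Both reverse when $J$ increases by $\pi/(2T)$ at a fixed quench. They depend
on the top of the lattice band, whereas $C$ and $\nu$ are properties of
Eq.~(\ref{bdg}) alone.

\end{document}
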